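# ON HOLOMORPHIC CURVES OMITTING TRANSCENDENTAL DIVISORS IN SEMI-ABELIAN VARIETIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Siu–Yeung and Noguchi on entire curves omitting a divisor of a semi-Abelian variety is extended from algebraic divisors, which have order of growth 1, to analytic divisors of higher order. In $(\mathbf C^*)^n$ it holds for every order less than $n/(n-1)$ and fails for order $n/(n-1)$. For a general semi-Abelian variety of toric rank $t$ we obtain an explicit range of orders for all curves, and the sharp bound $1+1/t$ for curves of finite order.

## Introduction

Our aim is to remove the algebraicity of the divisor from the Main Theorem of Noguchi [N98]. Let $A$ be a semi-Abelian variety of dimension $n$ over $\mathbf C$,
$$0\to T=(\mathbf C^*)^t\to A\xrightarrow{\ p\ }A_0\to0,$$
and let $x:A\to\mathbf R^t$ be the continuous homomorphism extending $(\log|y_1|,\dots,\log|y_t|)$ on $T$. Let $L$ be a hermitian line bundle on $A_0$ and let $\rho\ge1$. A holomorphic section $F$ of $p^*L$ has *order* $\le\rho$ if
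$$\log\|F(y)\|\le C(1+|x(y)|)^\rho,\qquad y\in A.$$
An effective analytic divisor has order $\le\rho$ if it is the zero divisor of such a section. Every effective algebraic divisor has order $1$ (cf. [N98], Lemma (2.1) and its proof).

For a holomorphic curve $f:\mathbf C\to A$, let $X_0(f)$ be the algebraic Zariski closure of its image. It is a translate of a semi-Abelian subvariety [N81]. The curve has *finite order* if it lifts to a polynomial mapping into the universal covering $\mathbf C^n$.

**Main Theorem.** *Let $D$ be an effective analytic divisor of order $\le\rho$ on $A$, and let $f:\mathbf C\to A$ be holomorphic. Assume one of the following, where $1/0=\infty$:*

(a) *$A=(\mathbf C^*)^n$ and $\rho<1+\frac1{n-1}$;*

(b) *$f$ has finite order and $\rho<1+\frac1t$;*

(c) *$\rho<1+\frac1{24tn^2}$.*

*Then:*

(i) *If $f(\mathbf C)\subset D$, then $X_0(f)\subset D$.*

(ii) *If $f^{-1}(D)$ is finite, then $X_0(f)\cap D=\emptyset$. Hence such an $f$ is algebraically degenerate if $D\ne0$, and constant if $D$ meets all translates of positive dimensional semi-Abelian subvarieties.*

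The bounds in (a) and (b) are best possible. In §5 we show that both assertions fail for $\rho=n/(n-1)$ in $(\mathbf C^*)^n$ for every $n\ge2$, and for $\rho=1+1/t$ in a suitable $A$ for every $t\ge1$. The counterexamples are one-parameter subgroups. We have not been able to decide whether the finite order assumption can be dropped from (b) when $0<t<n$, and the constant in (c) is not claimed to be sharp.

Case (a) extends Borel's theorem to infinite sums. Let $g_1,\dots,g_n$ be entire functions, linearly independent over $\mathbf Q$ modulo constants, and let $a_m=O(\exp(-|m|^{n+\varepsilon}))$. Then $\sum_{m\in\mathbf Z^n}a_me^{\langle m,g\rangle}$ has infinitely many zeros, without vanishing identically, as soon as two of the $a_m$ are non-zero.

For algebraic $D$, the degeneracy of curves omitting $D$ is due to Siu–Yeung [SY96] in the Abelian case and to Noguchi [N98] in general. It was sharpened to a second main theorem in [NWY02], and to truncation level one in [Y04] and [NWY08]. See [GSW21] for moving targets in tori, [W26] for mappings from $\mathbf C^p$, and [Y22], [Y23] for Kobayashi hyperbolicity. In all of these works the target extends to a compactification of the group; for order $>1$ it need not. Assertion (i), trivial for algebraic $D$, is then a uniqueness theorem. That an infinite exponential sum can vanish identically is known from the work of Leont'ev (see [E]).

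We approximate $D$ by algebraic divisors of growing degree. The difficulty is that a polynomial of high degree in slowly growing functions may grow very fast relative to its own size. Lemma (1.5) shows, by counting dimensions, that this cannot happen at all scales. Doubling inequalities along a subsequence of degrees were obtained for graphs of entire functions by Coman–Poletsky [CP07], by another method. In §2 we combine the lemma with a lower bound for large Wronskians and with the dimension argument of Steinmetz [S86]. In §§3 and 4 we combine it with Bézout's theorem, the jet-projection method of [N98], and the logarithmic Wronskian of [SY96].

## §1. Order of growth and a counting lemma

The letters $c,C$ denote positive constants depending only on fixed data. We may assume $\rho>1$, and we set $\tau=\rho/(\rho-1)$.

Write $A=\mathbf C^n/\Gamma$ with linear coordinates $w=(w_T,w_0)\in\mathbf C^t\times\mathbf C^{n-t}$ such that $x=\operatorname{Re}w_T$ and $w_0$ induces $p$. By the Appell–Humbert theorem, a section of $p^*L$ is an entire function $F(w)$ such that, for $\gamma\in\Gamma$, $F(w+\gamma)$ is $F(w)$ times the exponential of an affine function. We use the norm $\|F\|=|F|e^{-\pi H(w_0,w_0)/2}$, where $H$ is the hermitian form of $L$. By Cauchy's inequalities, $F$ has order $\le\rho$ if and only if
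$$F=\sum_{m\in\mathbf Z^t}\theta_m(w_0)e^{\langle m,w_T\rangle},\qquad\sup\|\theta_m\|\le Ce^{-c|m|^\tau}.\tag{1.1}$$
Here $|m|=\max|m_i|$, and $\theta_m$ is a section of a twist $L_m$ of $L$ by a flat line bundle. Let $F^{[N]}$ be the partial sum over $|m|\le N$. If $\sigma>\rho-1$, then $\sigma\tau>1+\sigma$. So for large $Y$ and $N=[Y^\sigma]$,
$$\|F-F^{[N]}\|\le\exp(-2Y^{1+\sigma})\quad\text{on }\{|x|\le CY\}.\tag{1.2}$$

The class of sections of order $\le\rho$ is stable under products, translations, and restriction to semi-Abelian subvarieties. If $F,F_1$ are such sections of $p^*L$, then $F_1\partial_iF-F\partial_iF_1$ and $F\partial_i\partial_jF-\partial_iF\partial_jF$ are such sections of $p^*L^2$, where $\partial_i=\partial/\partial w_i$.

Let $f$ be non-constant with lifting $g=(g_T,g_0)$. Let $\Delta(r)=\{|z|\le r\}$ and $S(r)=\max_{\Delta(r)}(|g|+|g_0|^2)$. There is a sequence of radii $R\to\infty$ such that, with
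$$M=S(R),\qquad\eta=(\log M)^{-2},$$
we have $S(Re^{10\eta})\le2M$. Otherwise $S$ would double infinitely often on a bounded interval. Since $\log S$ is convex in $\log r$,
$$S(re^{10\eta})\le2S(r),\qquad r\le R.\tag{1.3}$$
Also $R=O(M)$. *Auxiliary objects below depend on $R$, and all estimates are meant for large $R$ in this sequence.* We put $\ell=(\log M)^{10}$, and $X$ denotes a number with $X\le M$ and $\ell=X^{o(1)}$.

A fixed entire function $\phi$ is *small* if each of its derivatives is bounded by a power of $M$ on $\Delta(Re^{8\eta})$. Small functions form a differential ring containing $z$ and the components of $g$. If $F$ has order $\le\rho$ and $F(g)=\Pi e^h$ with a polynomial $\Pi\ne0$, then $h$ is small by the Borel–Carathéodory inequality. If $g$ is a polynomial, so is $h$.

For an entire function $u\not\equiv0$ we set
$$\|u\|_r=\max_{\Delta(r)}|u|,\qquad I(u;r)=\log(\|u\|_r/\|u\|_1).$$

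**Lemma (1.4).** *If $\log(\|u\|_{re^\eta}/\|u\|_r)\le E$, then $u$ has at most $\ell E$ zeros in $\Delta(re^{\eta/2})$. If $z\in\Delta(r)$ is at distance $\ge\delta r$ from them, where $M^{-C}\le\delta\le1$, then*
$$\log|u(z)|\ge\log\|u\|_r-\ell E,\qquad r|u'(z)/u(z)|\le\ell E/\delta.$$

*Proof.* Let $B$ be the Blaschke product of $\Delta(re^\eta)$ formed with these zeros, and let $|u(z_1)|=\|u\|_r$, $z_1\in\Delta(r)$. Then $|B(z_1)|\ge e^{-E}$, and each factor is at most $1-c\eta^2$ at $z_1$. So there are at most $C\eta^{-2}E$ zeros.

The function $\log\|u\|_{re^\eta}-\log|u/B|$ is harmonic and non-negative on $\Delta(re^{\eta/2})$, and is at most $E$ at $z_1$. By Harnack's inequalities it is at most $C\eta^{-2}E$ on $\Delta(r)$, with gradient at most $C\eta^{-3}E/r$. At $z$, each factor of $B$ has modulus at least $c\delta$ and logarithmic derivative at most $C/(\eta\delta r)$. *Q.E.D.*

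We write $\mathrm m(\cdot)$ for the mean of $\log|\cdot|$ over the unit circle, or over a product of unit circles. Mahler's inequality [M62] says that every coefficient of a polynomial $Q$ with partial degrees $d_i$ is at most $2^{\sum d_i}e^{\mathrm m(Q)}$ in modulus.

**Lemma (1.5).** *Fix numbers $0=\beta_0<\alpha_1\le\beta_1<\dots<\alpha_k\le\beta_k$ and $0<\theta<\min_j(\alpha_j-\beta_{j-1})$. Let $2\le r\le Re^{3\eta}$, and let $u_1,\dots,u_k$ be non-zero entire functions with*
$$I(u_j;r)\ge X^{\alpha_j-o(1)},\qquad I(u_j;re^\eta)\le X^{\beta_j+o(1)}.$$
*Then the monomials $u_1^{l_1}\cdots u_k^{l_k}$, $0\le l_j\le X^\theta$, are linearly independent.*

*Proof.* Normalize $\|u_j\|_1=1$, and put $a=[X^\theta]$, $r'=re^{\eta/2}$, $r''=re^\eta$. We show by induction on $j$ that every non-trivial combination $G$ of the monomials in $u_1,\dots,u_j$ is non-zero and satisfies $I(G;r'')\le h_j=X^{\beta_j+\theta+o(1)}$. This is clear for $j=0$.

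Write $G=\sum_{l\le a}c_lu_j^l$, where the $c_l$ involve only $u_1,\dots,u_{j-1}$. We may assume that $\max_l\|c_l\|_1=1$, attained at $z_1\in\Delta(1)$. Then $\|c_l\|_{r''}\le e^{h_{j-1}}$. Suppose that $\|G\|_{r'}<1/2$, and factor
$$\Phi_z(Z)=\sum c_l(z)Z^l-G(z)=(Z-u_j(z))\Psi_z(Z).$$
The coefficients of $\Psi_z$ are entire, so $\mathrm m(\Psi_z)$ is subharmonic in $z$. On $\Delta(r')$,
$$\log^+|u_j(z)|+\mathrm m(\Psi_z)=\mathrm m(\Phi_z)\le h_{j-1}+\log(a+2).$$
Some coefficient of $\Phi_{z_1}$ has modulus $\ge1/2$, so $\mathrm m(\Psi_{z_1})=\mathrm m(\Phi_{z_1})\ge-(a+1)\log2$. Taking the Poisson integral at $z_1$, we see that the mean of $\log^+|u_j|$ on $|z|=r'$ is at most $C(h_{j-1}+a)$. Hence
$$I(u_j;r)\le C(h_{j-1}+a)/\eta\le X^{\beta_{j-1}+\theta+o(1)},$$
contrary to the hypothesis.

Thus $\|G\|_{r'}\ge1/2$, while $\log\|G\|_{r''}\le X^{\beta_j+\theta+o(1)}$. The three circles theorem gives the bound for $I(G;r'')$. *Q.E.D.*

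## §2. Borel's theorem for Laurent series

In this section $A=(\mathbf C^*)^n$ and $\tau>n$, which is condition (a).

**Proposition (2.1).** *Let $g$ be non-constant and let $\phi_1,\dots,\phi_s$ be small. Let $b_m=\sum_lb_{m,l}\phi_l$ with constants $|b_{m,l}|\le Ce^{-c|m|^\tau}$, and suppose that $\sum_mb_me^{\langle m,g\rangle}\equiv0$. Then there is a primitive sublattice $\Lambda_\infty\ne\mathbf Z^n$ such that the partial sum over each coset of $\Lambda_\infty$ vanishes identically.*

We first separate slow characters from fast ones. For $1\le i\le n+1$ put
$$Y_i=\exp\big((\log M)^{i/(n+2)}\big),\qquad R_i=Re^{-5i\eta}.$$
Let $\Lambda_i$ be the smallest primitive sublattice containing all $m$ with $|m|\le Y_i$ and $\|\langle m,g\rangle\|_{R_i}\le Y_i$. These lattices increase with $i$. Since $\|g\|_{R_i}\ge cM$ by (1.3), Cramer's rule shows that $\Lambda_{n+1}\ne\mathbf Z^n$. Hence $\Lambda_i=\Lambda_{i+1}=:\Lambda$ for some $i\le n$. Set
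$$X=\exp\big((\log M)^{(2i+1)/(2n+4)}\big),\qquad r_j=R_{i+1}e^{j\eta},\qquad\partial=r_0\,d/dz.$$
Then $r_5=R_i$ and $Y_i=X^{o(1)}$, while $Y_{i+1}$ exceeds every fixed power of $X$.

Decompose $m=m^\flat+\bar m$ with $m^\flat\in\Lambda\otimes\mathbf R$ and $\bar m\perp\Lambda$. Take a basis of $\Lambda\otimes\mathbf R$ among the vectors defining $\Lambda_i$, and let $\kappa$ be its Gram determinant. By Cramer's rule,
$$\kappa=X^{o(1)},\qquad\kappa\bar m\in\mathbf Z^n,\qquad\|\langle m^\flat,g\rangle\|_{r_5}\le|m|X^{o(1)}.\tag{2.2}$$
As $\Lambda=\Lambda_{i+1}$, it follows that for every fixed $b$
$$\|\partial\langle\bar m,g\rangle\|_{r_0}\ge X^b\qquad\text{if }\bar m\ne0,\ |m|\le2X.\tag{2.3}$$

**Lemma (2.4).** *Let $q\le E\le X$ and $u_j=c_je^{\langle e_j,g\rangle}$, $1\le j\le q$, where $e_j=\bar m_j$, $|m_j|\le X$, and $c_j$ is entire with $\|c_j\|_{r_3}\le e^E$. Assume that the $c_j$ with the same $e_j$ are orthonormal in $L^2$ of the unit circle. Let $W=e^{-\sum\langle e_j,g\rangle}\operatorname{Wr}(u_1,\dots,u_q)$, the Wronskian being taken with respect to $\partial$. Then*
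$$\log\|W\|_{1/4}\ge-qEX^{o(1)}.$$

*Proof.* For $J\subset\{1,\dots,q\}$ define $W_J$ in the same way, with $W_\emptyset=1$. Let $d(J)$ be the dimension of the affine span of $\{e_j\}_{j\in J}$. On discs of radius $r_0M^{-2}$ in $\Delta(r_3)$, each $\langle e_j,g\rangle$ varies by $O(1)$. Cauchy's inequalities on such discs give $\log\|W_J\|_{r_2}\le\ell|J|E$. By the three circles theorem it suffices to prove
$$\log\|W_J\|_{r_1}\ge-\ell^{2d(J)+2}|J|E.\tag{2.5}$$

We use induction on $|J|$. For a proper non-empty subset $J'\subset J$, Lemma (1.4) then shows that $W_{J'}$ has at most $X^3$ zeros in $\Delta(r_1e^{\eta/2})$. At points of $\Delta(r_1)$ at distance $\ge\delta r_1$ from them, where $\delta=X^{-C}$,
$$|\partial W_{J'}/W_{J'}|\le X^3/\delta,\qquad\log|W_{J'}|\ge-\ell^{2d(J')+4}|J'|E.\tag{2.6}$$

*Case $d(J)=0$.* Say $J=\{1,\dots,k\}$. Put $W_j=W_{\{1,\dots,j\}}=\operatorname{Wr}(c_1,\dots,c_j)$ and $\omega_j=W_j/W_{j-1}$. Choose $z_0\in\Delta(r_0/2)$ at distance $\ge2X^{-3}r_1$ from the zeros of $W_1,\dots,W_{k-1}$, and let $\Delta'$ be the disc of radius $X^{-7}r_0$ about $z_0$. By (2.6), $\log|\omega_j|$ oscillates by at most $1$ on $\Delta'$ for $j<k$. For $j\le k$ form the iterated integral from $z_0$, with respect to $dz/r_0$,
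$$\tilde c_j=\omega_1\int\frac{\omega_2}{\omega_1}\int\cdots\int\frac{\omega_j}{\omega_{j-1}}.$$
Then $\sup_{\Delta'}|\tilde c_j|\le e^j\sup_{\Delta'}|\omega_j|$. The Frobenius factorization
$$\operatorname{Wr}(c_1,\dots,c_{j-1},u)/W_{j-1}=(\omega_{j-1}\partial\,\omega_{j-1}^{-1})\cdots(\omega_1\partial\,\omega_1^{-1})u$$
takes the value $\omega_j$ both for $u=c_j$ and for $u=\tilde c_j$. So $\tilde c_j-c_j$ is a linear combination of $c_1,\dots,c_{j-1}$. Orthonormality gives $\|\tilde c_j\|_1\ge1$ and $I(\tilde c_j;r_3)\le2E$. By Lemma (1.4) with $\delta=X^{-9}$, we get $\sup_{\Delta'}\log|\tilde c_j|\ge-2\ell E$. Since $W_k=\omega_1\cdots\omega_k$,
$$\sup_{\Delta'}\log|W_k|\ge-k(2\ell E+k+1)\ge-\ell^2kE.$$

*Case $d(J)\ge1$.* A vector $v\in\mathbf R^n$ orders $J$ by the values $\langle e_j,v\rangle$, ties being broken by the index. The ordering is determined by the signs of at most $q^2$ linear forms in $v$, so there are $O(q^{2n})$ such orderings. Consider all proper subsets $J'$ which are intervals for one of them. The corresponding $W_{J'}$ have $O(X^{2n+5})$ zeros in all. With $\delta=X^{-n-3}$, the discs of radius $\delta r_1$ about these zeros have total area $O(r_0^2/X)$.

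Fix a non-zero difference $e$ of two of the $e_j$, $j\in J$. The subharmonic function $\log^+(|\partial\langle e,g\rangle|X^{-3n-9})$ is at least $1$ somewhere in $\Delta(r_0)$ by (2.3), and is at most $3\log M$ on $\Delta(r_1)$. So it is positive on a subset of $\Delta(r_1)$ of area at least $r_0^2/\ell$. Choose a point $z$ of this subset outside the above discs. Put $v=\operatorname{Re}(\zeta\,\partial g(z))$, with $|\zeta|=1$ chosen so that $\langle e,v\rangle\ge X^{3n+9}$.

Renumber $J$ in the order given by $v$. Cut it into intervals $J_1,J_2,\dots$ wherever two consecutive values $\langle e_j,v\rangle$ differ by at least $X^{n+7}$. Within one interval the values differ by at most $X^{n+8}$. If $d(J_l)=d(J)$ for some $l$, then by (2.2) and Cramer's rule $e$ is a combination of $d(J)$ differences from $J_l$ with coefficients $O(X^{2n})$. This gives $\langle e,v\rangle=O(X^{3n+8})$, which is false. Hence $d(J_l)<d(J)$ for all $l$.

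For $i<j$, Jacobi's identity for Wronskians reads
$$\Delta_{ij}:=\frac{W_{[i,j]}W_{[i+1,j-1]}}{W_{[i,j-1]}W_{[i+1,j]}}=\pm\Big(\partial\langle e_j-e_i,g\rangle+\partial\log\frac{W_{[i+1,j]}}{W_{[i,j-1]}}\Big).$$
If $i$ and $j$ lie in different intervals $J_l$, then $|\Delta_{ij}(z)|\ge X^{n+7}-2X^{n+6}\ge1$ by (2.6). For every interval $J'$, telescoping gives $W_{J'}=\prod_{i\in J'}c_i\prod_{i<j,\ i,j\in J'}\Delta_{ij}$. Therefore $|W_J(z)|\ge\prod_l|W_{J_l}(z)|$, and (2.6) yields (2.5). *Q.E.D.*

*Proof of Proposition (2.1).* Pass to a subsequence along which each $m\in\mathbf Z^n$ is eventually in $\Lambda$ or eventually outside it. The vectors of the first kind form a primitive sublattice $\Lambda_\infty\ne\mathbf Z^n$. Suppose that the partial sum $\Sigma_0$ over some coset $m_0+\Lambda_\infty$ does not vanish identically.

*Step 1: choice of a scale.* Fix $\nu$ with $1/\tau<\nu<1/n$, and put $a_*=[(\log X)^2]$. Let $\mathcal U(a)$ be the span of the functions $\phi^\mu e^{\langle m^\flat,g\rangle}$, where $\phi^\mu$ is a monomial of degree $\le a$ and $|m|\le aX^\nu$. Fix an integer $k$ with $1-2/k>n\nu+(n+s)/k$. We claim that for some $\alpha\in\{1/k,2/k,\dots,1\}$, along a subsequence,
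$$0\ne u\in\mathcal U(a_*),\quad I(u;r_5)\le2a_*X^\alpha\quad\Longrightarrow\quad I(u;r_3)\le X^{\alpha-1/k^2}.\tag{2.7}$$
Otherwise there are counterexamples $u_1,\dots,u_k$, one for each $\alpha$, for all large $R$. Lemma (1.5) with $\theta=1/k-2/k^2$ gives at least $X^{1-2/k}$ independent elements of $\mathcal U(ka_*X^{1/k})$. But this space has dimension at most $X^{n\nu+(n+s)/k+o(1)}$. The claim follows.

Put $P=X^\alpha$, $N=P^\nu$ and $E=\max(X^{\alpha-1/k^2},N^n)$, so that $E\le PX^{-c}$. We write $E^*$ for any quantity of the form $EX^{o(1)}$.

*Step 2: spaces of auxiliary functions.* For $1\le a\le a_*$, let $\mathcal P_a$ be the span of the monomials $\xi^\mu y^m$ with $\deg\xi^\mu\le a$ and $|m|\le aN$. Its dimension is at most $E^*$. For $Q=\sum Q_{\mu,m}\xi^\mu y^m\in\mathcal P_a$, let $|Q|$ be the Euclidean norm of the coefficients, and set
$$Q_e=\sum_{\mu,\ \bar m=e}Q_{\mu,m}\phi^\mu e^{\langle m^\flat,g\rangle},\qquad\|Q\|^2=\sum_e\int_0^{2\pi}|Q_e(e^{i\vartheta})|^2\frac{d\vartheta}{2\pi},$$
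$$\hat Q=Q(\phi,f)=\sum_eQ_ee^{\langle e,g\rangle}.$$
We have $\|Q_e\|_{r_5}\le e^{E^*}|Q|$ by (2.2), and $\|\hat Q\|_{1/2}\le e^{E^*}\|Q\|$.

Diagonalize the hermitian form $\|\cdot\|^2$ with respect to $|\cdot|^2$, separately in each block $\bar m=e$. Let $V_a$ be spanned by the eigenvectors with $\|Q\|\ge e^{-aP}|Q|$. It is non-zero, because $\|1\|=|1|$. Normalize these eigenvectors $B_j$ by $\|B_j\|=1$. Then $\hat B_j=c_je^{\langle e_j,g\rangle}$, the $c_j$ with equal $e_j$ are orthonormal, and $I(c_j;r_5)\le2a_*P$. By (2.7), $I(c_j;r_3)\le E$.

The Poisson–Jensen formula and the three circles theorem give, for any entire $u\not\equiv0$,
$$\mathrm m(u)\ge\log\|u\|_1-3I(u;2).\tag{2.8}$$
As $\mathrm m(c_j)\le0$, we obtain $\|c_j\|_{r_3}\le e^{4E}$. Finally, since $1\le\dim V_a\le X$, we can choose $a<a_*$ with $q:=\dim V_{a+1}\le2\dim V_a$.

*Step 3: many approximate relations.* Let $G=\sum_{|m|\le N}\sum_lb_{m,l}\xi_ly^m\in\mathcal P_1$. Since the full series vanishes and $\nu\tau>1$, we have $\|\hat G\|_{1/2}\le e^{-P}$. The functions $G_{\bar m_0}e^{\langle\bar m_0,g\rangle}$ converge locally uniformly to $\Sigma_0$, so $\mathrm m(G_{\bar m_0})\ge-C$.

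Let $\tilde{\mathrm m}(Q)$ be the mean of $\log|\sum_eQ_e(z)y^{\kappa e}|$ over $|z|=|y_1|=\dots=|y_n|=1$. It is additive for products. By the inequalities of Mahler and Jensen,
$$\max_e\mathrm m(Q_e)-E^*\le\tilde{\mathrm m}(Q)\le\log\|Q\|.$$
Let $Q\in V_a$ with $\|Q\|=1$. Some $Q_e$ has $\|Q_e\|_1\ge X^{-1/2}$, and $\|Q_e\|_2\le Xe^{4E}$. By (2.8), $\tilde{\mathrm m}(Q)\ge-E^*$, and hence $\|GQ\|\ge e^{-E^*}$.

Write $GQ=Q'+Q''$, with $Q'\in V_{a+1}$ and $Q''$ in the span of the remaining eigenvectors of $\mathcal P_{a+1}$. Then
$$\|Q''\|\le e^{-(a+1)P}|GQ|\le Ce^{-(a+1)P}|Q|\le Ce^{-P}.$$
Thus $\|Q'\|\ge e^{-E^*}$ and $\|\hat Q'\|_{1/2}\le e^{-P+E^*}$. So the linear mapping $Q\mapsto Q'$ is injective. On its image, which has dimension at least $q/2$, we have $\|\hat Q'\|_{1/2}\le e^{-P+E^*}\|Q'\|$.

*Step 4.* Form $W$ as in Lemma (2.4) from the functions $\hat B_j$ belonging to $V_{a+1}$. A unitary change of basis does not affect $|W|$. Use an orthonormal basis of $V_{a+1}$ containing one of the above image. Cauchy's inequalities then give $\log\|W\|_{1/4}\le-qP/2+qE^*$. Lemma (2.4) gives $\log\|W\|_{1/4}\ge-qE^*$. This contradicts $E\le PX^{-c}$. *Q.E.D.*

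**Theorem (2.9).** *Let $f:\mathbf C\to(\mathbf C^*)^n$ be Zariski dense, and let $F\not\equiv0$ have order $\le\rho$, with $\tau>n$. Then $F\circ f\not\equiv0$. If $F\circ f$ has only finitely many zeros, then $F$ is a monomial.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $F=\sum a_my^m$. The part $F_K$ of $F$ supported on a coset $K$ of a proper primitive sublattice is a monomial times a function of order $\le\rho$ on a quotient torus of smaller dimension. So Proposition (2.1) with $b_m=a_m$ gives the first assertion.

If $F\circ f=\Pi e^h$, apply Proposition (2.1) with $b_m=a_m(\Pi\langle m,g'\rangle-\Pi'-\Pi h')$. Each $F_K\circ f$ then satisfies the same first order linear differential equation as $F\circ f$, and so is a constant multiple of it. By the first assertion, $F_K$ is a constant multiple of $F$. Hence $F=F_K$ for one coset $K$, and the induction hypothesis applies. *Q.E.D.*

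## §3. Jet projection and translation invariance

Now $A$ is arbitrary. Let $\bar A\to A_0$ be the associated $(\mathbf P^1)^t$-bundle, with boundary divisor $\partial A$, and let $L$ be very ample. The sums (1.1) with $|m|\le N$ are the sections of $\mathcal L_N=p^*L\otimes\mathcal O(N\partial A)$. For $N\ge1$ this bundle is very ample, since each $L_m$ is a translate of $L$. From $h^0(\mathcal L_N^k)=(2kN+1)^tk^{n-t}h^0(L)$ we see that its degree is $O(N^t)$.

We use Bézout's theorem in the following form ([F84], Example 12.3.1): the degrees of the irreducible components of a linear section of a projective variety add up to at most the degree of the variety.

**Lemma (3.1).** *Let $P\ge1$ and let $P'/P$ be sufficiently large in terms of $k$. Let $\Phi,\tilde\Phi$ be holomorphic mappings from the ball $\{|z|<e^{-P}\}\subset\mathbf C^k$ to $\mathbf C^k$ with*
$$\Phi(0)=0,\quad|\Phi|\le e^P,\quad|\det d\Phi(0)|\ge e^{-P},\quad|\tilde\Phi-\Phi|\le e^{-P'}.$$
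*Then $\tilde\Phi$ has a zero with invertible differential in $|z|\le e^{-P'/2}$, and $0$ is the only zero of $\Phi$ in $|z|\le2e^{-P'/2}$.*

*Proof.* By Cauchy's inequalities and Cramer's rule, $\|d\Phi(0)^{-1}\|\le e^{CP}$. The differential of $z-d\Phi(0)^{-1}\tilde\Phi(z)$ has norm at most $e^{CP-P'/2}\le1/2$ on $|z|\le2e^{-P'/2}$, and likewise for $\Phi$. Apply the contraction principle. *Q.E.D.*

The next proposition says that small functions cannot determine $f$ locally.

**Proposition (3.2).** *Let $f$ be non-constant and let $\phi=(\phi_1,\dots,\phi_s)$ be small. Let $G_1,\dots,G_n$ be polynomials in $\xi\in\mathbf C^s$ whose coefficients are sections of $p^*L$ of order $\le\rho$, with $G_i(g,\phi)\equiv0$. Assume either*

($\alpha$) *$s=1$, $\phi(z)=z$ and $t(\rho-1)<1$, or*

($\beta$) *$2s(2t+1)(\rho-1)<1$.*

*Then $J=\det(\partial_jG_i)(g,\phi)$ vanishes identically.*

*Proof.* Suppose $J\not\equiv0$. Fix $\sigma>\rho-1$ such that the assumed inequality holds with $\sigma$ in place of $\rho-1$. Fix $0<\alpha\le1$ and put $Y=M^\alpha$. Choose $r\le R$ with $S(r)=Y$, and put $r'=re^\eta$.

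*Step 1: many transversal intersections.* Let $U=(U_i)$ be a basis of $H^0(\mathcal L_1)$ and let $u=U(g)$. We have $\log|U(w)|\ge c(|w_0|^2+|\operatorname{Re}w_T|)-C$. By the subharmonicity of $|g_0|^2$ and Schwarz's integral formula for $g_T$, the mean of $\log|u|$ on $|z|=r'$ is at least $c\eta Y-C$. Jensen's formula then gives
$$\int_{\Delta(r')}\sum_{i<j}\frac{|u_iu_j'-u_ju_i'|^2}{|u|^4}\ge Y^{1-o(1)}.$$
Invariant vector fields extend to $\bar A$, so the integrand is at most $C|g'|^2\le Y^{2+o(1)}r^{-2}$.

By (1.3), $\log\|J\|_{re^{2\eta}}\le CY^\rho$. Lemma (1.4) with $\delta=Y^{-\rho-1}$ shows that $\log|J|\ge-Y^{\rho+o(1)}$ outside a set contributing $O(1)$ to the integral. For $i\ne j$, let $\Omega_{ij}\subset\Delta(r')$ be the set where this lower bound holds, $|u_i|\le|u_j|$, and $|u_iu_j'-u_ju_i'|\ge|u|^2/r$. For some pair $(i,j)$,
$$\int_{\Omega_{ij}}|(u_i/u_j)'|^2\ge Y^{1-o(1)}.$$
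By the area formula, $u_i/u_j$ takes some value $\zeta$, $|\zeta|\le1$, at $Y^{1-o(1)}$ or more points of $\Omega_{ij}$. Put $G_0=U_i-\zeta U_j$. At each of these points $z$ we have $|(G_0\circ g)'(z)|\ge c/r$. The mapping
$$\Phi(w,z)=\big(G_0(w),G_1(w,\phi(z)),\dots,G_n(w,\phi(z))\big)$$
vanishes at $(g(z),z)$, with Jacobian $\pm J(z)(G_0\circ g)'(z)$.

*Step 2: elimination.* Let $N=[Y^\sigma]$. The equations $G_0=G_1^{[N]}=\dots=G_n^{[N]}=0$ define a linear section $Z$ of $\bar A\times\mathbf P^s$, embedded by $\mathcal L_N\boxtimes\mathcal O(b)$ with $b\ge1$ fixed. By Bézout's theorem there is a polynomial $Q\ne0$ on $\mathbf C^s$, of degree $d=O(Y^{t\sigma})$, which vanishes on the projections to $\mathbf C^s$ of all $(s-1)$-dimensional components of $Z$.

Let $\epsilon\in\mathbf C^s$ with $|\epsilon|\le\exp(-2Y^{1+\sigma})$. In $\Phi$, replace $G_i(w,\phi(z))$ by $G_i^{[N]}(w,\phi(z)+\epsilon)$ for $i\ge1$. By (1.2), Lemma (3.1) applies at each zero found in Step 1, with $P=Y^{\rho+o(1)}$ and $P'=Y^{1+\sigma}$. The perturbed zeros $(\tilde w,\tilde z)$ have distinct $\tilde z$, by the last assertion of that lemma applied to $G_0\circ g$. At $(\tilde w,\phi(\tilde z)+\epsilon)$ the $n+1$ equations of $Z$ have independent differentials, so $Z$ has dimension $s-1$ there. Consequently
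$$\psi_\alpha=Q(\phi+\epsilon)\quad\text{has at least }Y^{1-o(1)}\text{ zeros in }\Delta(Re^{2\eta}).$$
In case ($\alpha$) this contradicts $d=O(Y^{t\sigma})$.

*Step 3: case ($\beta$).* Normalize $Q$ to have maximum modulus $1$ on the unit ball about $\phi(0)$. When the radius of a ball is multiplied by $\lambda\ge1$, the maximum of $|Q|$ on it grows at most by the factor $\lambda^d$. So $\epsilon$ can be chosen with $\log|\psi_\alpha(0)|\ge-2dY^{1+\sigma}$, and $\log\|\psi_\alpha\|_{Re^{4\eta}}\le Cd\log M$. Together with the count of zeros and Lemma (1.4), this gives
$$I(\psi_\alpha;Re^{3\eta})\ge M^{\alpha-o(1)},\qquad I(\psi_\alpha;Re^{4\eta})\le CM^{\alpha+(t+1)\sigma}.$$
Choose $\theta$ with $t\sigma<\theta<\frac1{2s}-(t+1)\sigma$. Apply Lemma (1.5), with $X=M$, to the functions $\psi_{j/2s}$, $1\le j\le2s$. We obtain at least $M^{2s\theta}$ linearly independent functions, all polynomials in $\phi$ of degree $O(M^{\theta+t\sigma})$. Such polynomials span a space of dimension $O(M^{s\theta+st\sigma})$, a contradiction. *Q.E.D.*

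In the rest of this section assume (b) or (c), so that $t(\rho-1)<1$. When $t=0$ all sections have order $1$, and we take $\rho$ as close to $1$ as needed.

Let $\mathcal O_f$ be the ring of quotients $F/F_1$ of sections of order $\le\rho$ of a common bundle, with $F_1(g)\not\equiv0$. It is stable under the derivations $\partial_v=\sum v_i\partial_i$, $v\in\mathbf C^n$.

**Lemma (3.3).** *Let $f$ be non-constant. Let $\Theta$ be a small function, assumed to be a polynomial in case* (b). *Put $\phi=(z,\Theta,g',\dots,g^{(n+1)})$ and*
$$\mathcal I=\{G\in\mathcal O_f[\xi];\ G(g,\phi)\equiv0\}.$$
*Then $\partial_v\mathcal I\subset\mathcal I$ for some $v\in\mathbf C^n\setminus\{0\}$.*

*Proof.* Let $\mathcal E_j$ be the span, over the meromorphic functions on $\mathbf C$, of the vectors $(\partial_1G,\dots,\partial_nG)(g,\phi)$, $G\in\mathcal I$, and of their derivatives of order $\le j$. These spaces increase strictly until they become stationary, and all vanish if $\mathcal E_0=0$. So $\mathcal E_{n-1}$ is stable under $d/dz$. Its reduced echelon basis therefore consists of constant vectors. If its dimension is less than $n$, a constant vector $v\ne0$ annihilating it has the required property.

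Suppose that its dimension is $n$. The formal total derivative with respect to $z$ commutes with the $\partial_i$. Applying it at most $n-1$ times to elements of $\mathcal I$, we get $n$ polynomials over $\mathcal O_f$ which vanish along $(g,\tilde\phi)$ and have Jacobian $\not\equiv0$ there, where
$$\tilde\phi=(z,\Theta,\dots,\Theta^{(n-1)},g',\dots,g^{(2n)}).$$
Clear denominators, and multiply by a section on $A_0$ not vanishing at $p(f(0))$ to make the bundle very ample. In case (b) all components of $\tilde\phi$ are polynomials in $z$, and we contradict Proposition (3.2)($\alpha$). In case (c) we have $s=1+n+2n^2\le4n^2$, so $2s(2t+1)\le24tn^2$ for $t\ge1$, and we contradict Proposition (3.2)($\beta$). *Q.E.D.*

An algebraic set invariant under a one-parameter subgroup is invariant under its Zariski closure. We need a substitute for this fact.

**Lemma (3.4).** *For $v\ne0$ there is a positive dimensional subgroup $B\subset A$, either a subtorus of $T$ or an Abelian subvariety, with the following property. Every section of order $\le\rho$ which vanishes on a coset $y+\exp(\mathbf Cv)$ vanishes on $y+B$.*

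*Proof.* By translation we need only treat $y=0$. Let $\mathcal J$ be the set of quotients $F/F_1$ of sections of order $\le\rho$ of a common bundle, with $F|_{\mathbf Cv}=0$ and $F_1(0)\ne0$. Put
$$\mathfrak h=\{w\in\mathbf C^n;\ \partial_wG(0)=0\text{ for all }G\in\mathcal J\}\ni v,\qquad d=\dim\mathfrak h.$$
Since $\partial_v\mathcal J\subset\mathcal J$, we have $\partial_v^k\partial_wG(0)=0$ for $w\in\mathfrak h$, $G\in\mathcal J$ and all $k$. Thus $\partial_w\mathcal J\subset\mathcal J$. So every section of order $\le\rho$ vanishing on $\mathbf Cv$ vanishes on $\mathcal H=\exp\mathfrak h$.

By the definition of $\mathfrak h$, there are such sections $F_1,\dots,F_{n-d}$ with independent differentials at $0$. We may take them in one bundle $p^*L$ with $L$ very ample. In particular the subgroup $\mathcal H$ is locally closed, hence closed.

If $\mathfrak h$ contains a vector $v_1\ne0$ tangent to $T$, let $B$ be the Zariski closure of $\exp(\mathbf Cv_1)$ in $T$, and apply Theorem (2.9). If $x(\mathcal H)=0$, then $\mathcal H$ is compact, hence an Abelian subvariety, and we take $B=\mathcal H$. We show that no other case occurs. Suppose, then, that $dp$ is injective on $\mathfrak h$, and choose $y_*\in\mathcal H$ with $|x(y_*)|=3$.

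Take sections $\psi=(\psi_1,\dots,\psi_d)$ of $L^2$ vanishing at $0$, with differentials independent on $\mathfrak h$. Let $Y$ be large. By the box principle, $p(ky_*)$ lies in a prescribed neighborhood of $0$ for at least $cY$ integers $0\le k\le Y$. Move these points slightly within $\mathcal H$, by the inverse function theorem. We obtain points $y_1,\dots,y_q\in\mathcal H$, $cY\le q\le Y+1$, with
$$\psi(y_j)=0,\quad\|\det(d\psi|_{\mathfrak h})(y_j)\|\ge c,\quad|x(y_j)|\le4Y,\quad|x(y_j)-x(y_{j'})|\ge1\ \ (j\ne j').$$

The translate $F_i(\cdot-y_j)$ is a section of the pull-back of a flat twist of $L$. The opposite twist is a translate of $L$, so it has a section $s_j$ with $\|s_j\|\le1$ and $\|s_j(p(y_j))\|\ge c$. For $|\lambda_j|\le1$ put
$$\tilde F_i=\sum_j\lambda_js_jF_i(\cdot-y_j).$$
These are sections of $p^*L^2$ vanishing on $\mathcal H$, of norm at most $\exp(CY^\rho)$ near every $y_j$.

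Lift the $y_j$ so that their coordinates $w_0$ stay bounded. The Jacobian of $(\tilde F,\psi)$ at $y_j$ is a polynomial of degree $n-d$ in $\lambda_j$, with leading coefficient of modulus $\ge c$. So its modulus is at least $cY^{-n}$, except on a fraction $\le nY^{-2}$ of the polydisc. Choose $\lambda$ for which this holds for all $j$.

Take $\sigma>\rho-1$ with $t\sigma<1$, and $N=[Y^\sigma]$. By (1.2) and Lemma (3.1), the system $\tilde F^{[N]}=\psi=0$ has an isolated solution near each $y_j$. Bézout's theorem gives $cY\le CY^{t\sigma}$, which is absurd. *Q.E.D.*

## §4. Proof of Main Theorem

Conditions (a), (b) and (c) pass to semi-Abelian subvarieties and quotients. Restricting to $X_0(f)$, we may assume that $f$ is Zariski dense. We must prove, for every section $F\not\equiv0$ of order $\le\rho$:

(I) $F(g)\not\equiv0$.

(II) If $F(g)$ has finitely many zeros, then $F$ has no zero.

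In case (a) this is Theorem (2.9). In cases (b) and (c) we use induction on $n$, starting from $n=0$.

To a subgroup $B$ as in Lemma (3.4) we attach a Zariski dense curve $f_1$ in a semi-Abelian variety $A_1$ of smaller dimension.

- If $B$ is a subtorus, let $A_1=A/B$ and let $f_1$ be the image of $f$. Grouping the terms of (1.1) by the characters $\chi$ of $B$, we write $F=\sum F_\chi$. Each $F_\chi$ is an exponential $e^{\langle m,w_T\rangle}$ times the pull-back of a section of order $\le\rho$ on $A_1$.
- If $B$ is an Abelian subvariety, let $A_1$ be the inverse image under $p$ of a Poincaré complement of $p(B)$. Then $B\times A_1\to A$ is an isogeny, and $f=f_B+f_1$ with curves $f_B$ in $B$ and $f_1$ in $A_1$.

In both cases $f_1$ has finite order if $f$ has.

*Proof of* (I). Suppose $F(g)\equiv0$. Multiply and divide $F$ by suitable sections on $A_0$ which do not vanish at $p(f(0))$. This gives an element of the ideal $\mathcal I$ of Lemma (3.3), with $\Theta=0$. Hence $F$ vanishes on all the lines $g(z)+\mathbf Cv$, and by Lemma (3.4) on all the cosets $f(z)+B$. If $B$ is a subtorus, every $F_\chi$ vanishes along $f$. If $B$ is Abelian, every $F(b+\cdot)|_{A_1}$, $b\in B$, vanishes along $f_1$. By the induction hypothesis $F\equiv0$, a contradiction.

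*Proof of* (II). We follow [N98], §2. Write $F(g)=\Pi e^h$. Choose components $\gamma_1,\dots,\gamma_k$ of $g'$ which form a basis of the linear span of all its components, and put
$$\Theta=\Pi^{n+1}\operatorname{Wr}\big(\gamma_1,\dots,\gamma_k,(\log F(g))'\big),$$
where the Wronskian is now taken with respect to $d/dz$. This function is small, and it is a polynomial in case (b). Apply Lemma (3.3) with this $\Theta$.

Expand the last column by the chain rule. The terms containing first derivatives of $\log F$ form a combination of the other columns, and drop out. The derivatives of $\log F$ of order $\ge2$ belong to $\mathcal O_f$. So the formula defining $\Theta$ is a relation in $\mathcal I$. Applying $\partial_v$ to it, we get
$$\operatorname{Wr}\big(\gamma_1,\dots,\gamma_k,((\partial_v\log F)(g))'\big)\equiv0.$$
Hence $\sum_i\big((\partial_i\partial_v\log F)(g)-a_i\big)g_i'\equiv0$ for some constants $a_i$. This is again a relation in $\mathcal I$. Applying $\partial_v$ once more, we find that $(\partial_v^2\log F)(g)$ is constant. By (I), $\partial_v^2\log F$ is constant on $A$. Thus on each line $w+\mathbf Cv$ the function $F$ either has no zero or vanishes identically. By Lemma (3.4), the zero set of $F$ is invariant under $B$.

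If $B$ is Abelian, $F|_{A_1}$ has finitely many zeros along $f_1$. By the induction hypothesis it has no zero, and so neither has $F$.

If $B$ is a subtorus, $F$ is a monomial on each coset of $B$ on which it does not vanish, by Theorem (2.9) applied to a Zariski dense one-parameter subgroup of $B$. Hence $F_\chi F_{\chi'}\equiv0$ for $\chi\ne\chi'$, that is, $F=F_\chi$ for a single $\chi$. The induction hypothesis on $A/B$ shows that $F$ has no zero. *Q.E.D.*

## §5. Examples

We construct the examples by the duality between sampling sets and exponential sums, as in Brown–Shields–Zeller [BSZ60]. Let $n\ge2$, let $\beta$ be a non-real root of $Z^n+2$, and put
$$v=(1,\beta,\dots,\beta^{n-1}),\qquad\lambda_m=\langle m,v\rangle.$$

**Proposition (5.1).** *For every compactly supported complex measure $\mu$ on $\mathbf C$ there are numbers $a_m$, $m\in\mathbf Z^n\setminus\{0\}$, with*
$$|a_m|\le Ce^{-c|m|^n},\qquad\sum_{m\ne0}a_me^{\lambda_mz}=\int e^{\zeta z}\,d\mu(\zeta),\quad z\in\mathbf C.$$

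*Proof.* Regard $\mathbf Z[\beta]$ as a lattice in $\mathbf Q(\beta)\otimes\mathbf R$. For $Y\ge1$, let $K_Y$ be the convex body on which the given complex coordinate has modulus $\le Y^{1-n/2}$ and the other coordinates have modulus $\le Y$. Its volume is independent of $Y$. A non-zero lattice point has algebraic norm of modulus at least $1$, so it does not lie in $\frac12K_Y$. By Minkowski's second theorem there is $C_0$ such that every translate of $C_0K_Y$ contains two lattice points.

Taking $Y=1+|\zeta|$, we see that every $\zeta\in\mathbf C$ is within distance $\delta(\zeta)=C_0(1+|\zeta|)^{1-n/2}$ of some $\lambda_m$ with $m$ in
$$\Sigma=\{m\ne0;\ |m|\le C_1(1+|\lambda_m|)\},$$
for a suitable constant $C_1$.

Let $\mathcal B$ be the Banach space of entire functions $u$ with $|u(\zeta)|e^{-\varepsilon|\zeta|^n}\to0$ at infinity, normed by the maximum of this quantity. Let $\|u\|=1$, the maximum being attained at $\zeta_0$. If $\varepsilon$ is small enough, independently of $\zeta_0$, then $\varepsilon|\zeta|^n$ differs by at most $1$ from its first order Taylor polynomial on the disc $|\zeta-\zeta_0|\le10\delta(\zeta_0)$. Write this polynomial as $\operatorname{Re}l(\zeta)$ with $l$ complex affine. Then $ue^{-l}$ has modulus $1$ at $\zeta_0$ and at most $e$ on the disc. By Schwarz's lemma, $|u(\lambda_m)|e^{-\varepsilon|\lambda_m|^n}\ge1/(2e)$ for some $m\in\Sigma$.

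Thus $u\mapsto(u(\lambda_m)e^{-\varepsilon|\lambda_m|^n})_{m\in\Sigma}$ embeds $\mathcal B$ as a closed subspace of $c_0(\Sigma)$. By the Hahn–Banach theorem, $\int u\,d\mu=\sum_\Sigma a_mu(\lambda_m)$ with $\sum|a_m|e^{\varepsilon|\lambda_m|^n}<\infty$. Take $u(\zeta)=e^{\zeta z}$. *Q.E.D.*

*Example.* 1) Let $A=(\mathbf C^*)^n$ and $f(z)=\exp(zv)$, which is Zariski dense. Take for $\mu$ the unit mass at $0$. Then $F=\sum_{m\ne0}a_my^m$ has order $\le n/(n-1)$ by (1.1), and $F\circ f\equiv1$. In particular $F$ is not a monomial. A zero-free function of finite order is a monomial, by Theorem (2.9) applied in each variable. So the divisor of $F$ is non-zero and is omitted by $f$, while the divisor of $F-1$ contains $f(\mathbf C)$. Thus the bound in (a) is sharp for both (i) and (ii).

2) Let $t\ge1$, $n=t+1$, and $b=(e^{2\pi i\beta},\dots,e^{2\pi i\beta^t})\in T$. Take for $\mu$ the Lebesgue measure on $[0,1]$, and set the first variable of $\sum a_my^m$ equal to $1$. Evaluating at $z=2\pi ik$, we obtain a function $\varphi$ on $T$ of order $\le1+1/t\le2$, with $\varphi(1)=1$ and $\varphi(b^k)=0$ for all integers $k\ne0$. For small $\omega>0$ put
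$$A=(\mathbf C^*\times T)/\langle(\omega,b)\rangle,\qquad F(u,y)=\sum_{k\in\mathbf Z}\omega^{k^2}u^{2k}\varphi(b^ky).$$
Then $A$ is an extension of the elliptic curve $\mathbf C^*/\omega^{\mathbf Z}$ by $T$, and $F(\omega u,by)=\omega^{-1}u^{-2}F(u,y)$. So $F$ is a section of $p^*L$ with $\deg L=2$, and it has order $\le1+1/t$.

The one-parameter subgroup $f(z)=(e^z,1)$ is Zariski dense, since it maps onto the elliptic curve and contains the powers of $b$, which are Zariski dense in $T$. Along it $F\equiv1$. If $F$ had no zero, it would be a monomial on each fiber of $p$, and its coefficient would be a nowhere vanishing section of a line bundle of degree $2$. Hence $f$ omits a non-zero divisor of order $\le1+1/t$.

Now replace $\varphi$ by $(y_1-1)\varphi$. The resulting section is non-zero, as its Laurent expansion in $u$ shows, and it vanishes along $f$. Thus the bound in (b) is sharp for both (i) and (ii).
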